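\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf On the critical exponent for wave equations with space-dependent critical damping and a derivative nonlinearity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We study the small data problem for
$\pa_t^2u-\Delta u+V_0\lr{x}^{-1}\pa_tu=|\pa_tu|^p$ in $\R^N$.
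For every $V_0>0$ the critical exponent is shown to be
$\max\{1+\frac{2}{N+V_0-1},1+\frac1N\}$.
No symmetry is assumed when $N=2,3$, and the data are radial in the existence part when $N\geq4$.
Thus the Glassey exponent is shifted by $V_0$ dimensions up to $V_0=N+1$, where the shift stops.
The basic tool is Sobajima's splitting of a damped wave into the solution of a parabolic equation and the time derivative of another damped wave.
It is combined with a weight concentrated near the light cone and a vector field method of fractional order.}
\end{quote}

\section{Introduction}
We are concerned with the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
\pa_t^2u-\Delta u+\dfrac{V_0}{\lr{x}}\pa_tu=|\pa_tu|^p&\text{in }\R^N\times(0,\infty),\\
(u,\pa_tu)(0)=(\ep u_0,\ep u_1)&\text{in }\R^N,
\end{cases}
\end{equation}
where $N\geq2$, $V_0>0$, $p>1$, $\lr{x}=\sqrt{1+|x|^2}$, $u_0,u_1\in C_0^\infty(\R^N)$, and $\ep>0$ is small.
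For large $|x|$ the damping term scales like the wave operator, so the size of $V_0$ can be expected to matter.
We ask for which $p$ small data lead to global-in-time solutions.

For $V_0=0$ this is the subject of the Glassey conjecture, according to which the threshold is
\[
p_G(N)=1+\frac{2}{N-1}.
\]
Blowup for $p\leq p_G(N)$ goes back to John \cite{John} for $N=3$; see Zhou \cite{Zhou} for all dimensions.
Global existence for $p>p_G(N)$ was proved by Sideris \cite{Sideris} for radial data with $N=3$, and by Hidano--Tsutaya \cite{HT} and Tzvetkov \cite{Tz} for general data with $N=2,3$.
Hidano--Wang--Yokoyama \cite{HWY} treated radial data with $N\geq4$ and $p<\frac{N}{N-2}$.

Several kinds of damping have been studied together with this nonlinearity.
For constant damping, global solutions are constructed in Matsumura \cite{Matsumura} and, in two-dimensional exterior domains, in Dao--Duong--Ikeda \cite{DDI}.
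For a coefficient of the form $(1+|x|)^{-\beta}$ with $\beta>2$, Lai--Tu \cite{LT} proved blowup in the same range as without damping.
For the time-dependent coefficient $V_0(1+t)^{-1}$, Hamouda--Hamza \cite{HH} proved blowup up to the shifted exponent $p_G(N+V_0)$.
Weaker time-dependent damping is considered by do Nascimento--Palmieri \cite{NP}.

We turn to coefficients behaving like $V_0|x|^{-1}$.
Ikehata--Todorova--Yordanov \cite{ITY} showed that the energy of linear waves decays essentially like $t^{-\min\{V_0,N\}}$.
Most of the nonlinear theory concerns the source $|u|^p$.
Blowup up to a shifted Strauss exponent is found in Ikeda--Sobajima \cite{IS}, and more general damping and potential terms are treated in Lai--Liu--Tu--Wang \cite{LLTW}.
Sobajima \cite{Soba} obtained global solutions in exterior domains for $N\geq3$ and $V_0>N-2$, and identified the critical exponent for $V_0\geq N$.
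Recently Adamson--Metcalfe--Wang \cite{AMW} reached the shifted Strauss exponent for $N=3$ and sufficiently small damping.

For the problem \eqref{P}, as far as we know, the critical exponent has not been determined for any $V_0>0$.
The test functions of \cite{LT,LLTW} point to $p_G(N+V_0)$, and the main issue is the existence part.
We show that this value is correct precisely when $V_0\leq N+1$, and we find the critical exponent for all $V_0$. It is
\[
p_*(N,V_0)=1+\frac{2}{N-1+\min\{V_0,N+1\}}
=\max\Big\{p_G(N+V_0),\,1+\frac1N\Big\}.
\]

Throughout the paper we write
\begin{gather*}
a(x)=\frac{V_0}{\lr{x}},\qquad \Box=\pa_t^2-\Delta,\qquad L=\Box+a\pa_t,\qquad \pa=(\pa_t,\nabla),\\
Q=\R^N\times(0,\infty),\qquad \Gamma_R=\{(x,t)\in\overline Q\;;\;|x|\leq t+R\}.
\end{gather*}

\begin{definition}
A function $u\in C([0,\infty);H^1(\R^N))\cap C^1([0,\infty);L^2(\R^N))$ is a global weak solution of \eqref{P} if it takes the initial data, is supported in some $\Gamma_R$, and satisfies $|\pa_tu|^p\in L^1_{\rm loc}(\overline Q)$ and $Lu=|\pa_tu|^p$ in $\mathcal D'(Q)$.
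\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $V_0>0$ and $p>p_*(N,V_0)$. Assume one of the following:
\begin{itemize}
\item[\bf (a)] $N=2$ or $N=3$;
\item[\bf (b)] $N\geq4$, $p<\frac{N}{N-2}$, and $u_0,u_1$ are radial.
\end{itemize}
Let $\mu_0<\min\{N,V_0\}$. Then there are $\ep_0,C>0$ such that for $0<\ep\leq\ep_0$ the problem \eqref{P} has a global weak solution satisfying
\[
\int_{\R^N}|\pa u(x,t)|^2\,dx\leq C\ep^2(1+t)^{-\mu_0},
\qquad
|\pa_tu(x,t)|\leq C\ep|x|^{-\frac1{p-1}}\quad(|x|\geq1).
\]
In case {\bf (a)}, $\pa_tu$ is bounded, and $u$ is the only global weak solution whose time derivative is locally bounded.
\end{theorem}

\begin{remark}
Non-radial data with $N\geq4$ are not treated here. The restrictions in {\bf (b)} are those of \cite{HWY} for the undamped equation.
\end{remark}

\begin{remark}
The two branches of $p_*$ can be explained heuristically.
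The nonlinearity is weaker than the damping when $|\pa_tu|^{p-1}\ll|x|^{-1}$.
For a linear wave, $\pa_tu$ has size $t^{-(N-1+V_0)/2}$ at the wave front and size $t^{-N}$ well inside the light cone.
The slower of these two rates decides the exponent.
\end{remark}

The lower bound on $p$ in Theorem \ref{thm:main} cannot be improved.

\begin{proposition}\label{prop:blowup}
Let $N\geq2$, $V_0>0$ and $1<p\leq p_*(N,V_0)$.
If $u_0,u_1\geq0$ and $(u_0,u_1)\not\equiv(0,0)$, then \eqref{P} has no global weak solution for any $\ep>0$.
\end{proposition}

\begin{corollary}
For every $V_0>0$, the critical exponent of \eqref{P} is $p_*(N,V_0)$ when $N=2,3$, and also when $N\geq4$ in the class of radial data. The critical value itself belongs to the blowup range.
\end{corollary}

Let us outline the argument.
Multipliers estimate a weighted energy of the solution of $Lw=F$ up to a weighted $L^2$-norm of $w$ itself.
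To control that norm we use the key idea of Sobajima \cite{Soba}, which has its roots in \cite{SobaMA,IM}. We write
\[
w=v+\pa_tU,\qquad a\pa_tv-\Delta v=F,\qquad LU=-\pa_tv.
\]
The function $v$ is handled by parabolic methods, and $\pa_tU$ is handled by the energy estimate with a weight of degree two less.
Iteration gives all weights of degree $\mu<\min\{N,V_0\}$, for every $V_0>0$ and $N\geq2$.

Two more steps are needed for \eqref{P}.
First, the degree cannot exceed $N$ inside the cone, whereas $p_*$ depends on $V_0$ up to $N+1$.
We therefore strengthen the weight near the cone by a factor $(t/\lr{t-|x|})^\nu$, in the spirit of Alinhac's ghost weight \cite{Alinhac}.
Second, a pointwise bound for $\pa_tu$ requires more than $N/2$ derivatives.
For $N=3$ the exponent $p$ may be close to $4/3$, and then the nonlinearity cannot be differentiated twice.
We use $8/5$ derivatives along translations, rotations and dilations, together with an inequality of Klainerman--Sideris \cite{KS}.

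Section \ref{sec:prelim} contains the fractional calculus and the construction of parabolic supersolutions.
The linear estimates are proved in Section \ref{sec:inhomo}, Theorem \ref{thm:main} in Section \ref{sec:GE}, and Proposition \ref{prop:blowup} in Section \ref{sec:BU}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Functional inequalities}
Let $Z=(Z_1,\dots,Z_J)$ be the list of vector fields
\[
\pa_{x_j},\qquad \Omega_{jk}=x_j\pa_{x_k}-x_k\pa_{x_j}\ \ (j<k),\qquad S=t\pa_t+x\cdot\nabla .
\]
They form a basis of the Lie algebra of the group of maps $(x,t)\mapsto(cOx+y,ct)$, where $c>0$, $O\in SO(N)$ and $y\in\R^N$. These maps leave $Q$ invariant.
We denote by $Z^\alpha$ an ordered product of $|\alpha|$ of the fields.

A positive locally Lipschitz function $\omega$ on $\overline Q$ is called \emph{admissible} if $|Z_i\omega|\leq C\omega$ for all $i$.
Products and real powers of admissible functions are admissible.
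For any weight $\omega$ and $0<h\leq1$ we set
\[
\|f\|_\omega^2=\iint_Q\omega f^2\,dx\,dt,\qquad
\|f\|_{\omega,k,h}=\sum_{|\alpha|\leq k}\|(hZ)^\alpha f\|_\omega .
\]

For $\xi\in\R^J$ with $|\xi|\leq1$, let $\pi_\xi f$ be the composition of $f$ with the time-one flow of $\xi\cdot Z$.
This flow changes admissible functions and the Lebesgue measure by bounded factors.
Hence $\pi_\xi$ is uniformly bounded for $\|\cdot\|_\omega$ if $\omega$ is admissible.
Also, $\pi_\xi f$ is supported in $\Gamma_{3(R+1)}$ if $f$ is supported in $\Gamma_R$.
We fix
\[
s=\frac85
\]
and introduce the norm of Besov type
\[
[f]_\omega=\|f\|_{\omega,1,1}+\sup_{0<|\xi|\leq1}|\xi|^{-s}\|\mathcal R_\xi f\|_\omega,
\qquad \mathcal R_\xi f=\pi_\xi f-f-\xi\cdot Zf .
\]
Take an even $\phi\in C_0^\infty(\R^J)$ with integral one and with support in a sufficiently small ball around $0$. With $h_j=2^{-j}$, define
\[
A_hf=\int\phi(\xi)\pi_{h\xi}f\,d\xi,\qquad P_0=A_1,\qquad P_j=A_{h_j}-A_{h_{j-1}}\quad(j\geq1).
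\]

\begin{lemma}\label{lem:LP}
Let $\omega$ and $M$ be admissible and $0<h\leq1$.
\begin{itemize}
\item[\bf (i)] One has $\|A_hf-f\|_{\omega,1,h}\leq Ch^s[f]_\omega$, and $\|(hZ)^\alpha A_hf\|_\omega\leq Ch^s[f]_\omega$ for $|\alpha|=2,3$. Consequently
\[
f=\sum_{j\geq0}P_jf,\qquad \|P_jf\|_{\omega,3,h_j}\leq Ch_j^s[f]_\omega .
\]
\item[\bf (ii)] If $|f|\leq M$, then $|(hZ)^\alpha A_hf|\leq C_\alpha M$ for every $\alpha$.
\item[\bf (iii)] One has $\big[\sum_jf_j\big]_\omega\leq C\sup_jh_j^{-s}\|f_j\|_{\omega,2,h_j}$.
\end{itemize}
\end{lemma}

\begin{proof}
The group law in exponential coordinates gives
$Z_i\pi_\xi f=\sum_kc_{ik}(\xi)\pa_{\xi_k}\pi_\xi f$ for small $\xi$, where $c_{ik}$ is smooth and $c_{ik}(0)=\delta_{ik}$.
Integrating by parts in $\xi$, we get
\[
(hZ)^\alpha A_hf=\int\phi_\alpha(\xi)\pi_{h\xi}f\,d\xi .
\]
Here $\phi_\alpha=\phi$ for $|\alpha|=0$, and
$\phi_\alpha=-\sum_k\pa_{\xi_k}(c_{ik}(h\xi)\phi_{\alpha'})$ for $Z^\alpha=Z_iZ^{\alpha'}$.
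These kernels are bounded uniformly in $h$, which proves {\bf (ii)}. For $Z^\alpha=Z_iZ^{\alpha'}$ they satisfy
\[
\int\phi_\alpha\,d\xi=0,\qquad
\int\xi_k\phi_\alpha\,d\xi=\delta_{ik}\int\phi_{\alpha'}\,d\xi+O(h),
\]
and $\int\xi_k\phi\,d\xi=0$.
Substituting $\pi_{h\xi}f=f+h\xi\cdot Zf+\mathcal R_{h\xi}f$ and using $h^2\leq h^s$, we obtain {\bf (i)}.

For {\bf (iii)}, normalize the supremum to be one. Since $s>1$, the series converges for $\|\cdot\|_{\omega,1,1}$.
If $h_j\geq|\xi|$, Taylor's formula gives $\|\mathcal R_\xi f_j\|_\omega\leq C|\xi|^2h_j^{s-2}$.
If $h_j<|\xi|$, the triangle inequality gives $\|\mathcal R_\xi f_j\|_\omega\leq C|\xi|h_j^{s-1}$.
The sum of these bounds is at most $C|\xi|^s$ because $1<s<2$.
\end{proof}

It is known that $f\mapsto|f|^p$ preserves $L^2$-based smoothness of order less than $p+\frac12$ on bounded functions; see Bourdaud--Meyer \cite{BM} for $p=1$ and Kateb \cite{Kateb} for $p>1$.
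We need a weighted version along the fields $Z$. For our exponents it has a short direct proof.

\begin{lemma}\label{lem:comp}
Let $p>\frac43$, and let $\omega$ and $M$ be admissible. If $|f|\leq M$, then
\[
\big[\,|f|^p\,\big]_{\omega M^{2-2p}}\leq C[f]_\omega .
\]
The constant depends only on $N$, $p$ and the bounds for $|Z\omega|/\omega$ and $|ZM|/M$.
\end{lemma}

\begin{proof}
Put $G(y)=|y|^p$. The terms of order at most one are estimated by the chain rule and $|G'(f)|\leq pM^{p-1}$.
Fix $0<|\xi|\leq1$, and choose $h=h_j$ with $|\xi|\leq h<2|\xi|$. Set
\[
X=\xi\cdot Z,\qquad g=A_hf,\qquad d=\pi_\xi f-f=Xf+\mathcal R_\xi f .
\]
By Lemma \ref{lem:LP} {\bf (ii)}, $g$ is smooth in $Q$, since the fields $Z$ span the tangent space there. Moreover $|d|+|g|+|Xg|\leq CM$.

We have
\[
\mathcal R_\xi G(f)=G'(f)\mathcal R_\xi f+\big(G(f+d)-G(f)-G'(f)d\big).
\]
The last bracket is bounded by $C\Lambda(f,d)$, where $\Lambda(y,z)=z^2(y^2+z^2)^{\frac{p-2}{2}}$.
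To see this, use Taylor's formula if $|d|\leq|f|/2$, and bound each term by $C|d|^p$ otherwise.
The function $\Lambda$ is homogeneous of degree $p>1$ and smooth away from the origin, so $|\nabla\Lambda(y,z)|\leq C(|y|+|z|)^{p-1}$. Therefore
\[
|\mathcal R_\xi G(f)|\leq CM^{p-1}\big(|\mathcal R_\xi f|+|f-g|+|X(f-g)|\big)+C\Lambda(g,Xg).
\]
By Lemma \ref{lem:LP} {\bf (i)}, the first term has norm at most $Ch^s[f]_\omega$ for the weight $\omega M^{2-2p}$.

Since $p>\frac43$, we can choose $b\in(0,1)$ with $b\geq\frac{11}3-2p$. Then
\[
\Lambda(g,Xg)\leq C|Xg|^{\frac{11}6}(|g|+|Xg|)^{p-\frac{11}6}
\leq CM^{p-\frac{11}6+\frac b2}|Xg|^{\frac{11}6}|g|^{-\frac b2}
\]
almost everywhere on $\{g\neq0\}$, while $Xg=0$ almost everywhere on $\{g=0\}$. It remains to prove
\[
I:=\iint_{\{g\neq0\}}\omega M^{b-\frac53}|Xg|^{\frac{11}3}|g|^{-b}\,dx\,dt\leq Ch^{2s}[f]_\omega^2 .
\]
We write $|g|^{-b}Xg=(1-b)^{-1}X(|g|^{-b}g)$ and integrate by parts.
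The divergence of $X$ and the logarithmic derivative of the weight along $X$ are $O(h)$. Using $|g|\leq CM$, we find
\begin{align}
I&\leq C\iint_Q\omega M^{-\frac23}|Xg|^{\frac53}\big(|X^2g|+h|Xg|\big)\,dx\,dt\nonumber\\
&\leq Ch^s[f]_\omega\Big(\iint_Q\omega M^{-\frac43}|Xg|^{\frac{10}3}\,dx\,dt\Big)^{\frac12}.\label{eq:I}
\end{align}
To justify this step, replace $|g|^{-b}$ by $(|g|+\delta)^{-b}$ and insert compactly supported cutoffs in $\log t$ and in $x/n$.
The $X$-derivatives of such cutoffs are uniformly $O(h)$, so monotone convergence applies.

Finally, $g=\sum_{i\leq j}P_if$ and $|ZP_if|\leq CM/h_i$. Hence
\[
\iint_Q\omega M^{-\frac43}|ZP_if|^{\frac{10}3}\,dx\,dt
\leq Ch_i^{-\frac43}\|ZP_if\|_\omega^2\leq Ch_i^{2s-\frac{10}3}[f]_\omega^2 .
\]
Since $2s<\frac{10}3$, the triangle inequality in $L^{10/3}$ bounds the last integral in \eqref{eq:I} by $Ch^{2s}[f]_\omega^2$. This proves the lemma.
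\end{proof}

\subsection{Supersolutions of the corresponding parabolic equation}
Fix $R\geq3$. From now on constants may depend on $R$. Put
\[
\tau=t+R+1,\qquad \Psi=\max\{\tau,\lr{x}\},\qquad q=\tau-|x| .
\]
Then
\begin{equation}\label{eq:Psi}
|\pa_t\Psi|+|\nabla\Psi|\leq1\ \ \text{a.e.},\qquad a\geq\frac{V_0}{\Psi},
\end{equation}
and on $\Gamma_R$ we have $\Psi=\tau$ and $1\leq q\leq\tau$.
The functions below play the role of the Kummer function weights of Sobajima--Wakasugi \cite{SW}.

\begin{lemma}\label{lem:Phi}
Let $0<\mu<N$ and $\mu\neq1$. There are a smooth function $\Phi$ on $\overline Q$ and constants $c,C>0$ such that
\[
c\Psi^{1-\mu}\leq\Phi\leq C\Psi^{1-\mu},\qquad a\pa_t\Phi-\Delta\Phi\geq c\,a\Psi^{-\mu}.
\]
\end{lemma}

\begin{proof}
We use $|\nabla\lr{x}|\leq1$ and $N-1\leq\lr{x}\Delta\lr{x}\leq N$.
If $\mu<1$, take $\Phi=(\tau+\frac{V_0}{2N}\lr{x})^{1-\mu}$. Concavity gives $\Delta\Phi\leq\frac12a\pa_t\Phi$, and the claim follows.

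If $\mu>1$, fix $\gamma\in(\mu-1,N-1)$ and put $H(x,T)=T^{-\gamma}e^{-V_0\lr{x}/T}$. Then
\[
a\pa_TH-\Delta H
=\Big(\frac{V_0\Delta\lr{x}-\gamma a}{T}+\frac{V_0^2(1-|\nabla\lr{x}|^2)}{T^2}\Big)H
\geq(N-1-\gamma)\frac{aH}{T}.
\]
Define $\Phi(x,t)=\int_0^\infty H(x,\tau+\sigma)\sigma^{\gamma-\mu}\,d\sigma$.
The upper bound follows from $H(x,\tau+\sigma)\leq C(\Psi+\sigma)^{-\gamma}$.
Both lower bounds follow by restricting the integration to $\Psi\leq\sigma\leq2\Psi$.
\end{proof}

\section{The inhomogeneous problems}\label{sec:inhomo}
In this section we fix $\mu,\nu$ with
\begin{equation}\label{eq:munu}
0<\mu<N,\qquad \mu\notin\mathbb Z,\qquad 0<\nu\leq1,\qquad \mu+\nu<V_0,
\end{equation}
and we set
\[
W=\frac{(1+t)^{\mu+\nu}}{(1+|t-|x||)^{\nu}},\qquad \lambda=\frac{N-1+\mu+\nu}{2}.
\]
The functions $W$ and $a$ are admissible.
On $\Gamma_R$, $W$ is comparable to $\tau^{\mu+\nu}q^{-\nu}$, which is at least $\tau^\mu$.
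We denote by $L^{-1}F$ the solution of $Lw=F$ in $Q$ with zero initial data.
It is supported in $\Gamma_R$ whenever $F$ is.

\subsection{Energy estimates in bounded domains}
As in \cite{Soba}, we first work in a bounded domain. Let $D$ be a ball centered at $0$, let $T>0$, and consider
\begin{equation}\label{AP}
\begin{cases}
Lw=F&\text{in }D\times(0,T),\\
w=0&\text{on }\pa D\times(0,T),\\
(w,\pa_tw)(0)=(0,0),
\end{cases}
\end{equation}
where $F\in L^2(D\times(0,T))$.
In this subsection and the next, double integrals are taken over $D\times(0,T)$, and \emph{all constants are independent of $D$ and $T$}. We write
\[
\tn{f}_m^2=\iint\Psi^maf^2\,dx\,dt .
\]
For Lipschitz functions $Y$ and $B$, multiplication of the equation by $Y\pa_tw+Bw$ gives
\begin{align}
\frac{d}{dt}\int_D\Big(\frac Y2|\pa w|^2+Bww_t\Big)dx
&=\int_D\Big(\frac{Y_t}2|\pa w|^2-w_t\nabla Y\cdot\nabla w\Big)dx\nonumber\\
&\quad+\int_D\Big(B(w_t^2-|\nabla w|^2)-Yaw_t^2\Big)dx\label{eq:id}\\
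&\quad+\int_D\Big(w(B_tw_t-\nabla B\cdot\nabla w-Baw_t)+F(Yw_t+Bw)\Big)dx.\nonumber
\end{align}
This identity extends from regular to finite energy solutions by approximation.

\begin{lemma}\label{lem:energy}
Let $0<m<V_0$, and let $w$ solve \eqref{AP}.
Suppose either that $\kappa=0$, or that $\kappa>0$ and $w,F$ are supported in $\Gamma_R$.
Put $Y=\Psi^mq^{-\kappa}$, all terms involving $q$ being omitted if $\kappa=0$. Then
\begin{multline*}
\sup_{t<T}\int_DY|\pa w|^2dx+\iint Y\Big(aw_t^2+\frac{|\pa w|^2}{\Psi}\Big)dx\,dt\\
\leq C\iint Y\Big(\frac{F^2}{a}+\Big(a+\frac\kappa q\Big)\frac{w^2}{\Psi^2}\Big)dx\,dt .
\end{multline*}
\end{lemma}

\begin{proof}
Take $B=\frac{V_0}{2}Y/\Psi$ in \eqref{eq:id}, and write $\mathcal Dw=\nabla w+\frac{x}{|x|}w_t$.
By \eqref{eq:Psi}, the first integrand on the right is at most
\[
\frac{mY}{2\Psi}|\pa w|^2-\frac{\kappa Y}{2q}|\mathcal Dw|^2 .
\]
Since $V_0/\Psi\leq a$, the first two integrands together are at most
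\begin{equation}\label{eq:good}
-\frac{V_0-m}{2V_0}Yaw_t^2-\frac{V_0-m}{2}\frac Y\Psi|\nabla w|^2-\frac{\kappa Y}{2q}|\mathcal Dw|^2 .
\end{equation}
The absolute value of the third integrand is at most
\[
C\frac{Y|w|}{\Psi}\Big(\frac{|\pa w|}{\Psi}+\frac\kappa q|\mathcal Dw|+a|w_t|+|F|\Big)+Y|F||w_t| .
\]
We add $\frac{V_0^2}{4}\int_DY\Psi^{-2}w^2dx$ to the functional in \eqref{eq:id}.
The resulting functional is at least $\frac14\int_DY|\pa w|^2dx$ and vanishes at $t=0$.
The time derivative of the added term is at most $C\int_DY(\Psi^{-3}w^2+\Psi^{-2}|w||w_t|)dx$.
By Young's inequality and \eqref{eq:Psi}, all error terms are absorbed by \eqref{eq:good} up to the right-hand side in the statement.
Integration in $t$ finishes the proof.
\end{proof}

The term containing $w^2$ will be removed with the help of the parabolic problem
\begin{equation}\label{eq:v}
a\pa_tv-\Delta v=F\ \text{ in }D\times(0,T),\qquad v|_{\pa D}=0,\qquad v(0)=0 .
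\end{equation}
Since $a$ is bounded above and below on $D$, this problem has a solution in $H^1(0,T;L^2(D))\cap L^2(0,T;H^2(D))\cap C([0,T];H^1_0(D))$.

\begin{lemma}\label{lem:v}
If $0<m<N$ and $m\neq1$, then $\tn{v}_{m-2}+\tn{v_t}_m\leq C\tn{F/a}_m$.
\end{lemma}

\begin{proof}
Let $\Phi$ be given by Lemma \ref{lem:Phi} with exponent $m$, and put $z=v/\Phi$. Integration by parts gives
\[
\frac d{dt}\int_D\frac{av^2}{\Phi}dx
=-2\int_D\Phi|\nabla z|^2dx-\int_D(a\Phi_t-\Delta\Phi)z^2dx+2\int_DzF\,dx .
\]
Hence $\tn{v}_{m-2}^2\leq C\tn{v}_{m-2}\tn{F/a}_m$, which is the bound for $v$.

Put $K^2=\iint\Psi^{m-1}|\nabla v|^2dx\,dt$.
Multiplying \eqref{eq:v} by $\Psi^mv_t$ and by $\Psi^{m-1}v$, and using \eqref{eq:Psi}, we obtain respectively
\begin{align*}
\tn{v_t}_m^2&\leq\tn{v_t}_m\big(\tn{F/a}_m+CK\big)+CK^2,\\
K^2&\leq\tn{v}_{m-2}\big(\tn{F/a}_m+\tn{v_t}_m+CK\big).
\end{align*}
The first inequality gives $\tn{v_t}_m\leq C(\tn{F/a}_m+K)$.
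The second one and the bound for $v$ then give $K\leq C\tn{F/a}_m$.
\end{proof}

The next statement is a version of \cite[Proposition 3.1]{Soba} for our coefficient, without a lower bound on $V_0$ and including $N=2$.

\begin{proposition}\label{prop:basic}
Let $m<\min\{N,V_0\}$ and $m\notin\mathbb Z$. Then the solution of \eqref{AP} satisfies
\[
\tn{w_t}_m\leq C\tn{F/a}_m .
\]
If $m>0$, then also $\tn{w}_{m-2}\leq C\tn{F/a}_m$.
\end{proposition}

\begin{proof}
For $m<0$ we use \eqref{eq:id} with $B=0$ and $Y=(\tau+\lr{x})^m$.
Since $Y_t+|\nabla Y|\leq0$, we get $\iint Yaw_t^2\leq\iint YFw_t$, and the claim follows.

Now let $m>0$, and assume that the first estimate holds for $m-2$ and all sources.
Let $v$ solve \eqref{eq:v}, and put $U(t)=\int_0^t(w-v)\,dt'$. Then
\[
w=v+\pa_tU,
\]
and $U$ has zero initial and boundary values.
Integrating the equations for $w$ and $v$ in time and subtracting, we find $w_t+a(w-v)-\Delta U=0$. This means $LU=-v_t$.
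The induction hypothesis, the inequality $1/a\leq\Psi/V_0$ and Lemma \ref{lem:v} yield
\begin{align*}
\tn{w}_{m-2}&\leq\tn{v}_{m-2}+\tn{U_t}_{m-2}
\leq\tn{v}_{m-2}+C\tn{v_t/a}_{m-2}\\
&\leq\tn{v}_{m-2}+C\tn{v_t}_m\leq C\tn{F/a}_m .
\end{align*}
Lemma \ref{lem:energy} with $\kappa=0$ now gives the estimate for $w_t$.
\end{proof}

\subsection{Energy estimates near the light cone}
Although $\mu<N$, the total degree $\mu+\nu$ in the next estimate may exceed $N$.

\begin{proposition}\label{prop:cone}
Let $F$ be supported in $\Gamma_R$ with $\|F\|_{W/a}<\infty$, and let $w=L^{-1}F$. Then
\begin{equation}\label{eq:cone}
\sup_{t\geq0}\int_{\R^N}W|\pa w|^2dx+\|w_t\|_{Wa}^2\leq C\|F\|_{W/a}^2 .
\end{equation}
\end{proposition}

\begin{proof}
For each $T$, the function $w$ solves \eqref{AP} in $D=B(0,T+R+1)$.
We apply Lemma \ref{lem:energy} with $m=\mu+\nu$ and $\kappa=\nu$, so that $Y=\tau^{\mu+\nu}q^{-\nu}$ on $\Gamma_R$.
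We have to estimate the integral of $Y\tau^{-2}(a+q^{-1})w^2$. Let $0<\delta<\frac12$.

In the region $q\geq\delta\tau$ we have $Y\leq C_\delta\tau^\mu$ and $q^{-1}\leq C_\delta a$.
By Proposition \ref{prop:basic}, this region contributes at most
\[
C_\delta\tn{w}_{\mu-2}^2\leq C_\delta\tn{F/a}_\mu^2\leq C_\delta\|F\|_{W/a}^2 .
\]

In the region $q\leq\delta\tau$ we have $\tau/2\leq|x|\leq\tau$ and $a\leq C/q$.
On each ray from the origin, at a fixed time, $w$ vanishes at $q=1$. Hardy's inequality therefore gives
\[
\int_1^{\delta\tau}q^{-\nu-1}w^2\,dq\leq\frac4{\nu^2}\int_1^{\delta\tau}q^{1-\nu}(\pa_rw)^2\,dq .
\]
Thus this region contributes at most $C\delta\iint Y\tau^{-1}|\nabla w|^2dx\,dt$, with $C$ independent of $\delta$.
For small $\delta$ this is absorbed by the left-hand side of Lemma \ref{lem:energy}. We conclude by letting $T\to\infty$.
\end{proof}

Put $c_i=1$ if $Z_i=S$ and $c_i=0$ otherwise. Then $Z_i\pa_t=\pa_tZ_i-c_i\pa_t$ and
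\begin{equation}\label{eq:comm}
LZ_iw=(Z_i+2c_i)F-(Z_ia+c_ia)w_t .
\end{equation}
The fields $Z_i$ are tangent to $\{t=0\}$.
So, if $F$ and $Z_iF$ are locally integrable on $\overline Q$, then \eqref{eq:comm} holds in $\mathcal D'(\R^{N+1})$ after extension by zero to $t<0$.
By uniqueness of distribution solutions vanishing for $t<0$, $Z_iw$ is obtained by applying $L^{-1}$ to the right-hand side.
Since $|Z^\alpha a|\leq C_\alpha a$, induction on $|\alpha|$ in \eqref{eq:cone} gives
\begin{equation}\label{eq:higher}
\sum_{|\alpha|\leq3}\sup_{t\geq0}\int_{\R^N}W|\pa(hZ)^\alpha w|^2dx+\|w_t\|_{Wa,3,h}^2\leq C\|F\|_{W/a,3,h}^2
\end{equation}
for $F$ supported in $\Gamma_R$, uniformly in $0<h\leq1$.

\subsection{Pointwise estimates}
We write $r=|x|$. Part {\bf (i)} of the next lemma is the inequality of \cite{KS}, adapted to $L$.

\begin{lemma}\label{lem:three}
The following assertions hold.
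\begin{itemize}
\item[\bf (i)] For $y\in H^2_{\rm loc}$ one has, almost everywhere in $\Gamma_R$,
\[
q|\pa_r\pa_ty|\leq C\sum_{|\beta|\leq1}|\pa Z^\beta y|+C\frac{|Ly|}{a}.
\]
\item[\bf (ii)] Let $\rho=\rho(x)$ satisfy $\rho\geq a$ and $|S\rho|\leq C\rho$. If $F$ is supported in $\Gamma_R$ and $t\geq1$, then
\[
\int_{\R^N}W\rho^{-2}F(x,t)^2\,dx\leq C\|F\|_{W/\rho,1,1}^2 .
\]
\item[\bf (iii)] If $R+2\leq r\leq t+R$ and $0<h\leq1$, then for $\psi\in H^1_{\rm loc}(\R^N)$,
\[
r^{2\lambda}\int_{S^{N-1}}\psi(r\theta)^2\,d\theta
\leq\frac Ch\int_{1\leq|x|\leq t+R}W\big(\psi^2+h^2q^2(\pa_r\psi)^2\big)\,dx .
\]
\end{itemize}
\end{lemma}

\begin{proof}
{\bf (i)} A direct computation gives
\begin{gather*}
(t^2-r^2)y_{tr}=t\pa_rSy-r\pa_tSy-ty_r+ry_t+tr(y_{tt}-y_{rr}),\\
r(y_{tt}-y_{rr})=rLy-ra\,y_t+(N-1)y_r+r^{-1}\sum_{j<k}\Omega_{jk}^2y .
\end{gather*}
We divide the first identity by $t+r$. The claim follows from $ra\leq V_0$, from $|\Omega_{jk}^2y|\leq r|\nabla\Omega_{jk}y|$, and from $q\leq|t-r|+R+1$.

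{\bf (ii)} Let $\omega=W\rho^{-2}$, and let $e(t)$ be the left-hand side. Then
\[
te'(t)=\int_{\R^N}\big(S(\omega F^2)+N\omega F^2\big)dx .
\]
Since $|S\omega|\leq C\omega$, it follows that
\[
e(t)\leq\int_t^{2t}\Big(\frac{e(t')}{t}+|e'(t')|\Big)dt'
\leq C\int_t^{2t}\!\!\int_{\R^N}\frac{\omega}{t'}\big(F^2+(SF)^2\big)dx\,dt' .
\]
On $\Gamma_R$ we have $1/t'\leq Ca\leq C\rho$ for $t'\geq1$, which gives the claim.

{\bf (iii)} Put $\ell=\frac12\min\{r,q\}$, where $q=\tau-r$.
On the interval of radii $[r-h\ell,r]$, each of $|x|$, $q$ and $W$ is comparable to its value at $r$.
The one-dimensional Sobolev inequality on this interval proves the estimate with $r^{N-1}\ell W$ in place of $r^{2\lambda}$.
If $q\leq r$, then $\ell W\geq c\tau^{\mu+\nu}q^{1-\nu}\geq cr^{\mu+\nu}$.
If $q>r$, then $\ell W\geq cr\tau^\mu\geq cr^{\mu+\nu}$.
In both cases we used $\nu\leq1$.
\end{proof}

The linear theory for $N=2,3$ is summarized as follows.

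\begin{proposition}\label{prop:lin}
Let $N=2,3$. Let $F$ be supported in $\Gamma_R$ with $[F]_{W/a}<\infty$, and let $w=L^{-1}F$. Then
\[
[w_t]_{Wa}+\|\lr{x}^\lambda w_t\|_{L^\infty(Q)}\leq C[F]_{W/a}.
\]
\end{proposition}

\begin{proof}
We first show that, for $0<h\leq1$ and any $F$ supported in $\Gamma_R$,
\begin{equation}\label{eq:pt}
\|\lr{x}^\lambda w_t\|_{L^\infty(Q)}\leq Ch^{-\frac N2}\|F\|_{W/a,3,h}.
\end{equation}
For $r\leq R+2$ this follows from \eqref{eq:higher}, from $W\geq c$ on $\Gamma_R$, and from the scaled Sobolev inequality
\[
\|\psi\|_{L^\infty}\leq Ch^{-\frac N2}\sum_{|\alpha|\leq2}\|(h\nabla)^\alpha\psi\|_{L^2}.
\]

Let $R+2\leq r\leq t+R$, so that $t\geq2$. Put $y_\alpha=(h\Omega)^\alpha w$, where $\Omega$ is the list of rotation fields. Then $Ly_\alpha=(h\Omega)^\alpha F$.
We use in turn the scaled Sobolev inequality on $S^{N-1}$ and parts {\bf (iii)} and {\bf (i)} of Lemma \ref{lem:three}:
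\begin{align*}
r^{2\lambda}w_t(x,t)^2
&\leq Ch^{1-N}\sum_{|\alpha|\leq2}r^{2\lambda}\int_{S^{N-1}}\pa_ty_\alpha(r\theta,t)^2\,d\theta\\
&\leq Ch^{-N}\int_{\R^N}W\Big(\sum_{|\beta|\leq3}|\pa(hZ)^\beta w|^2+\frac{h^2}{a^2}\sum_{|\alpha|\leq2}|(h\Omega)^\alpha F|^2\Big)dx .
\end{align*}
Now \eqref{eq:higher} and Lemma \ref{lem:three} {\bf (ii)} with $\rho=a$ give \eqref{eq:pt}.

Next put $w_j=L^{-1}P_jF$. By Lemma \ref{lem:LP} {\bf (i)} and \eqref{eq:cone}, we have $w=\sum_jw_j$.
The functions $P_jF$ are supported in $\Gamma_{3(R+1)}$, and $R\geq3$ was arbitrary in the preceding estimates.
Therefore \eqref{eq:higher}, \eqref{eq:pt} and Lemma \ref{lem:LP} {\bf (i)} give
\[
\|\pa_tw_j\|_{Wa,3,h_j}\leq Ch_j^s[F]_{W/a},\qquad
\|\lr{x}^\lambda\pa_tw_j\|_{L^\infty(Q)}\leq Ch_j^{s-\frac N2}[F]_{W/a}.
\]
The first bound and Lemma \ref{lem:LP} {\bf (iii)} control $[w_t]_{Wa}$.
The second bound is summable because $s>\frac32\geq\frac N2$.
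\end{proof}

\section{The semilinear problem}\label{sec:GE}
The condition $p>p_*(N,V_0)$ is equivalent to
\[
\frac{2}{p-1}<N-1+\min\{V_0,N+1\}.
\]
We take a non-integer $\mu$ slightly below $\min\{N,V_0\}$, and then $\nu$ slightly below $\min\{1,V_0-\mu\}$.
In this way \eqref{eq:munu} holds together with
\begin{equation}\label{eq:lambda}
\mu\geq\mu_0,\qquad \lambda\geq\frac1{p-1}.
\end{equation}

Choose $R\geq3$ such that $u_0,u_1$ are supported in $B(0,R)$.
Let $\varphi=\chi(t)(u_0+tu_1)$, where $\chi\in C_0^\infty(\R)$ equals $1$ near $0$. We look for a fixed point of
\[
\mathcal Tf=\ep\,\pa_t\varphi+\pa_tL^{-1}\big(|f|^p-\ep L\varphi\big).
\]
If $f=\mathcal Tf$, then
\begin{equation}\label{eq:u}
u=\ep\varphi+L^{-1}\big(|f|^p-\ep L\varphi\big)
\end{equation}
satisfies $\pa_tu=f$ and solves \eqref{P}.
The functions $\pa_t\varphi$ and $L\varphi$ are smooth with bounded support in $\Gamma_R$, so all their norms used below are finite.

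\subsection{The case \texorpdfstring{$N=2,3$}{N=2,3}}
\begin{proof}[Proof of Theorem \ref{thm:main} in case {\bf (a)}]
For $\delta>0$, let $\mathcal K$ be the set of functions $f$ supported in $\Gamma_R$ such that
\[
[f]_{Wa}\leq\delta,\qquad |f|\leq\delta a^{\frac1{p-1}} .
\]
It is complete for the distance $\|f-g\|_{Wa}$, because $[\,\cdot\,]_{Wa}$ is lower semicontinuous for this distance.

We have $p>1+\frac1N\geq\frac43$.
Lemma \ref{lem:comp} with $\omega=Wa$ and $M=\delta a^{1/(p-1)}$ shows that $[\,|f|^p\,]_{W/a}\leq C\delta^p$ for $f\in\mathcal K$.
By Proposition \ref{prop:lin} and \eqref{eq:lambda},
\[
[\mathcal Tf]_{Wa}+\big\|a^{-\frac1{p-1}}\mathcal Tf\big\|_{L^\infty(Q)}\leq C_0(\ep+\delta^p),
\]
where $C_0$ is independent of $\ep$ and $\delta$.
For $f,g\in\mathcal K$ we have $\big||f|^p-|g|^p\big|\leq p\delta^{p-1}a|f-g|$, so \eqref{eq:cone} gives
\[
\|\mathcal Tf-\mathcal Tg\|_{Wa}\leq C\delta^{p-1}\|f-g\|_{Wa}.
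\]
With $\delta=2C_0\ep$ and $\ep$ small, $\mathcal T$ is a contraction of $\mathcal K$ into itself.

The fixed point gives a global weak solution by \eqref{eq:u}.
The pointwise bound is part of the definition of $\mathcal K$.
The energy bound follows from \eqref{eq:cone}, since $W\geq c(1+t)^\mu$ on $\Gamma_R$.
Finally, the difference of two solutions with locally bounded time derivatives solves a linear wave equation with locally bounded coefficients and zero data. It vanishes by the energy inequality.
\end{proof}

\subsection{The radial case \texorpdfstring{$N\geq4$}{N>=4}}
Here one derivative is enough, but $\pa_tu$ may be unbounded near $x=0$. Put
\[
b=\frac{(N-2)(p-1)}{2}\in(0,1),\qquad \rho(x)=a(x)(1+|x|^{-b}).
\]
As in \cite{HWY}, the singularity is handled by the local energy estimate for the undamped equation. We use it in the following form, which is contained in \cite{HWY}.
\emph{Let $N\geq3$ and $0<b<1$. If $\Box z=H_1+H_2$, $z$ has zero initial data, and $H_1$ is supported in $\{|x|\leq1\}$, then}
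\begin{multline}\label{eq:LE}
\sup_t\|\pa z(t)\|_{L^2}^2+\iint_{|x|<1}|x|^{-b}|\pa z|^2dx\,dt\\
\leq C\iint|x|^bH_1^2\,dx\,dt+C\Big(\int\|H_2(t)\|_{L^2}\,dt\Big)^2 .
\end{multline}

\begin{lemma}\label{lem:sing}
Let $F$ be supported in $\Gamma_R$, not necessarily radial, and let $w=L^{-1}F$. Then
\[
\sup_{t\geq0}\int_{\R^N}W|\pa w|^2dx+\|w_t\|_{W\rho}^2\leq C\|F\|_{W/\rho}^2 .
\]
\end{lemma}

\begin{proof}
Let $F_n$ be the restriction of $F$ to $B(0,1)\times[n,n+1)$, and let $z_n$ solve $\Box z_n=F_n$ with zero data.
Take a smooth $\eta$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. Put $z=\sum_{n\geq0}\eta(t-n)z_n$.
The $n$-th term is supported in $\{|x|\leq3,\ n\leq t\leq n+2\}$, where $W$ is comparable to $(1+n)^\mu$. We have
\[
Lz=F1_{\{|x|<1\}}+H,\qquad H=az_t+\sum_n\big(2\eta'(t-n)\pa_tz_n+\eta''(t-n)z_n\big).
\]
By \eqref{eq:LE}, $z$ satisfies the asserted estimate, and $\|H\|_{W/a}\leq C\|F\|_{W/\rho}$.

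The remainder $y=w-z$ has zero data, and $\|Ly\|_{W/a}\leq C\|F\|_{W/\rho}$. So \eqref{eq:cone} applies to $y$.
Extend $y$ by zero to $t<0$, and let $Q_n=B(0,2)\times(n-1,n+2)$. It remains to prove
\begin{equation}\label{eq:loc}
\int_n^{n+1}\!\!\int_{|x|<1}|x|^{-b}y_t^2\,dx\,dt\leq CK_n^2,\qquad
K_n^2=\iint_{Q_n}\big(y_t^2+(\Box y)^2\big)dx\,dt .
\end{equation}
Indeed, $\Box y=Ly-ay_t$, and we can then multiply by $(1+n)^\mu$ and sum over $n$.

Choose $\theta\in C_0^\infty(0,1)$ with integral one. Put $\bar y(x)=\int\theta(t-n)y\,dt$ and $\tilde y=y-\bar y$. Since
\[
\Delta\bar y=-\int\big(\theta'(t-n)y_t+\theta(t-n)\Box y\big)dt,
\]
the $L^2(Q_n)$-norms of $\tilde y$, $\tilde y_t$ and $\Box\tilde y$ are at most $CK_n$.
Let $\zeta\in C_0^\infty(Q_n)$ equal $1$ on $B(0,1)\times[n,n+1]$, with derivatives bounded independently of $n$.
Testing $\Box\tilde y$ against $\zeta^2\tilde y$ gives $\|\zeta\nabla\tilde y\|_{L^2}\leq CK_n$. Hence $\|\Box(\zeta^2\tilde y)\|_{L^2}\leq CK_n$.
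Applying \eqref{eq:LE} to $\zeta^2\tilde y$ with $H_1=0$, we obtain \eqref{eq:loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case {\bf (b)}]
Let $F$ be radial and supported in $\Gamma_R$, and let $w=L^{-1}F$.
Lemma \ref{lem:sing}, \eqref{eq:comm} and $a\leq\rho$ give
\[
\sum_{|\alpha|\leq1}\sup_{t\geq0}\int_{\R^N}W|\pa Z^\alpha w|^2dx+\|w_t\|_{W\rho,1,1}^2\leq C\|F\|_{W/\rho,1,1}^2 .
\]
For $r\leq R+2$ we use the radial inequality $r^{\frac{N-2}2}|w_t|\leq C\|\nabla w_t(t)\|_{L^2}$.
For $r\geq R+2$ we use the three parts of Lemma \ref{lem:three} with $h=1$, noting that $a\leq\rho\leq2a$ for $|x|\geq1$. They give $r^\lambda|w_t|\leq C\|F\|_{W/\rho,1,1}$.
By the choice of $b$ and \eqref{eq:lambda}, these two bounds yield
\[
\|w_t\|_{W\rho,1,1}+\big\|\rho^{-\frac1{p-1}}w_t\big\|_{L^\infty(Q)}\leq C\|F\|_{W/\rho,1,1}.
\]

Let $\mathcal K$ now be the set of radial $f$ supported in $\Gamma_R$ such that
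\[
\|f\|_{W\rho,1,1}\leq\delta,\qquad |f|\leq\delta\rho^{\frac1{p-1}} .
\]
It is complete for the distance $\|f-g\|_{W\rho}$.
For $f\in\mathcal K$ the chain rule holds away from $x=0$.
It extends across $x=0$, because $|f|^p\leq C|x|^{-\frac{N-2}2-b}$ there and $\frac{N-2}{2}+b<N-1$.
Thus, for $f,g\in\mathcal K$,
\[
\big\||f|^p\big\|_{W/\rho,1,1}\leq C\delta^p,\qquad
\big\||f|^p-|g|^p\big\|_{W/\rho}\leq p\delta^{p-1}\|f-g\|_{W\rho}.
\]
As in case {\bf (a)}, $\mathcal T$ is a contraction of $\mathcal K$ into itself when $\delta$ is a fixed large multiple of $\ep$ and $\ep$ is small.
The function \eqref{eq:u} is the required solution, and its energy bound follows from Lemma \ref{lem:sing}.
\end{proof}

\section{Small data blowup when \texorpdfstring{$1<p\leq p_*(N,V_0)$}{1<p<=p*}}\label{sec:BU}
The first case below follows the method of \cite{Zhou,LT} with a test function of the type constructed in \cite{LLTW}. We include it for completeness and claim no novelty for it.
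The second case uses the scaling argument of Zhang \cite{Zhang}, with a cutoff whose level sets are adapted to the damping.

\begin{proof}[Proof of Proposition \ref{prop:blowup}]
Suppose that $u$ is a global weak solution supported in $\Gamma_R$. For every smooth $\psi$,
\begin{equation}\label{eq:weak}
\frac d{dt}\int_{\R^N}u_t\psi\,dx=\int_{\R^N}\big(u_t\psi_t+u\Delta\psi-au_t\psi+|u_t|^p\psi\big)dx .
\end{equation}
We write $p'=p/(p-1)$.

{\bf Case 1 ($p\leq p_G(N+V_0)$).}
Let $\psi_0$ be the radial solution of $\Delta\psi_0=(1+a)\psi_0$ with $\psi_0(0)=1$. It is smooth and positive.
The logarithmic derivative $z$ of $r^{\frac{N-1}2}\psi_0$ satisfies
\[
z'+z^2=1+a+\frac{(N-1)(N-3)}{4r^2}\leq1+\frac{V_0}r+\frac{N^2}{r^2}.
\]
For large $K$, the function $1+\frac{V_0}{2r}+\frac K{r^2}$ satisfies the reverse inequality on $[2,\infty)$ and exceeds $z$ at $r=2$.
It therefore dominates $z$ on $[2,\infty)$, and $\psi_0\leq C\lr{x}^{\frac{V_0-N+1}2}e^{|x|}$.
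With $\psi=e^{-t}\psi_0$ and $k=\frac{N-1+V_0}2$, we obtain
\[
\int_{|x|\leq t+R}\psi\,dx\leq C(1+t)^k .
\]

Define
\[
H=\int(1+a)u\psi\,dx,\qquad Y=H+\int u_t\psi\,dx,\qquad P=\int|u_t|^p\psi\,dx .
\]
Then $H'+H=\int(1+a)u_t\psi\,dx$, and \eqref{eq:weak} gives $Y'=P$.
The assumption on the data gives $Y(0)>0$ and $H(0)\leq Y(0)$.
Put $\widetilde P(t)=\int_0^te^{-(t-t')}P(t')\,dt'$.
Solving the equation for $H$ and using H\"older's inequality, we find
\[
Y(t)\leq e^{-t}H(0)+C(1+t)^{\frac k{p'}}\big(P(t)+\widetilde P(t)\big)^{\frac1p}.
\]
For $t\geq1$ the first term on the right is at most $Y(t)/2$.
The function $\widetilde Y=Y+\int_0^t\widetilde P\,dt'$ satisfies $Y\leq\widetilde Y\leq2Y$. Consequently
\[
\widetilde Y'=P+\widetilde P\geq c(1+t)^{-k(p-1)}\widetilde Y^p\qquad(t\geq1).
\]
Since $k(p-1)\leq1$, no positive function can satisfy this inequality for all $t\geq1$.

{\bf Case 2 ($p\leq1+\frac1N$).}
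Let $\Theta$ be the radial solution of $\Delta\Theta=a$ with $\Theta(0)=0$. Then $0\leq\pa_r\Theta\leq\frac{V_0}{N-1}$.
Take a smooth $\eta_0$ with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
Put $\eta=\eta_0^n$ with an integer $n\geq p'$, so that $|\eta'|\leq C\eta^{1/p}$. For $T\geq2R$, define
\[
\Theta_T(x)=\eta\Big(\frac{|x|}T\Big)\Theta(x),\qquad \psi(x,t)=\eta\Big(\frac{t-\Theta_T(x)}{T}\Big).
\]
We have $0\leq\Theta_T\leq CT$ and $|\nabla\Theta_T|\leq C$.
The function $a-\Delta\Theta_T$ vanishes for $|x|\leq T$ and is $O(T^{-1})$ elsewhere.
Also, $\psi=1$ for $t\leq T$, $\psi=0$ for $t\geq CT$, and
\[
\Delta\psi=\pa_t\big(|\nabla\Theta_T|^2\psi_t-\psi\Delta\Theta_T\big).
\]
We integrate \eqref{eq:weak} in time, and integrate by parts in $t$ in the term $u\Delta\psi$. This gives
\begin{multline*}
\ep\int_{\R^N}(u_1+au_0)\,dx+\iint_Q|u_t|^p\psi\,dx\,dt\\
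=\iint_Qu_t\Big((|\nabla\Theta_T|^2-1)\psi_t+(a-\Delta\Theta_T)\psi\Big)dx\,dt .
\end{multline*}
On $\Gamma_R$, the factor multiplying $u_t$ vanishes unless $T/2\leq t\leq CT$, and it is bounded by $CT^{-1}\psi^{1/p}$.
By H\"older's inequality, the right-hand side is at most
\[
CT^{\frac{N+1}{p'}-1}\Big(\iint_{t\geq T/2}|u_t|^p\psi\,dx\,dt\Big)^{\frac1p}.
\]
The power of $T$ is nonpositive because $p\leq1+\frac1N$.
Hence $\iint_Q|u_t|^p\psi\,dx\,dt$ is bounded uniformly in $T$, and so $u_t\in L^p(Q)$.
The last expression then tends to $0$ as $T\to\infty$.
This contradicts $\int(u_1+au_0)\,dx>0$, and the proof is finished.
\end{proof}

\end{document}
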